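\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exmp}{Example}[section]

\newcommand{\M}{\mathscr{M}}
\newcommand{\AM}{{}_A\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Ac}{A^{\circ}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\ps}{p^{\sharp}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Hopf modules for arbitrary pseudomonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
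L\'opez Franco proved that a pseudomonoid is left autonomous if and only if
it satisfies the theorem of Hopf modules, provided that its multiplication
and unit have right adjoints and that it has a right bidual. We remove both
adjointness hypotheses. Hopf modules are defined by means of the right
lifting of the identity through the multiplication, taken as a presheaf if
it does not exist, and the right adjoint of the multiplication becomes a
consequence of the theorem of Hopf modules. In particular, the
characterisation holds for every promonoidal enriched category.

We also settle the role of the bidual. If the unit has a right adjoint and
the monoidal bicategory is closed, the theorem of Hopf modules with
coefficients produces a bidual. Examples show that neither the coefficients
nor the condition on the unit can be omitted from this last statement.
\end{abstract}

\maketitle

\section{Introduction}

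This paper concerns the hypotheses under which Hopf modules detect
duality in a pseudomonoid.

The structure theorem of Larson and Sweedler \cite{LS} says that each Hopf
module over a Hopf algebra is induced from a vector space. Its extension to
(co)quasi-Hopf algebras \cite{HN} has a converse: Schauenburg \cite{Sch}
showed that it holds for a coquasibialgebra exactly when the
finite-dimensional comodules have duals. This was later expressed in terms
of preantipodes \cite{AP,Sar} and, for bialgebras, of lax module functors
\cite{SZ}.

The formal statement behind these results is due to L\'opez Franco
\cite[Theorem 7.2]{LF}. Let $(A,j,p)$ be a pseudomonoid in a monoidal
bicategory, and assume three things: the multiplication $p$ has a right
adjoint $p^*$, the unit $j$ has a right adjoint $j^*$, and $A$ has a right
bidual. From $p^*$ one builds a monad, whose algebras are the Hopf modules,
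and from $j^*$ a comparison functor. The theorem says that this functor is
an equivalence if and only if $A$ is left autonomous in the sense of Day,
McCrudden and Street \cite{DMS}.

These assumptions are restrictive. The multiplication of a promonoidal
category need not have a right adjoint, and producing one is a large part of
proving autonomy. The unit need not have one even when $A$ is autonomous, as
the modules over a finite-dimensional non-semisimple Hopf algebra show. The
later theory of rigid algebras \cite{BZN,BJS,Dec,Ste,Ram,Neu} often dispenses
with $j^*$, but its general definitions still postulate $p^*$. We know of no
converse to the theorem of Hopf modules for pseudomonoids that is more
general than the one in \cite{LF}.

Our main result, Theorem \ref{t:main}, assumes neither $p^*$ nor $j^*$. In
place of $p^*$ we use the right lifting $\ps$ of $1_A$ through $p$, which
always exists in bicategories such as $\V\text{-}\mathbf{Mod}$. We show that
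$\ps$ still defines a monad and a comparison functor, which agree with those
of \cite{LF} whenever the latter are defined. The comparison functor is an
equivalence if and only if $A$ is left autonomous, so the existence of $p^*$
is now a conclusion. If $\ps$ does not exist it can be replaced by a
presheaf, and the result remains true as long as idempotent 2-cells split.

The point is that one does not need a comultiplication on $A$, which is how
$p^*$ is used in \cite{LF}. In the 2-category of left $A$-modules, $p$ is a
1-cell with a section, and $\ps$ determines the right lifting of $p$ through
itself. Such a lifting is always a monad, and we prove that a 1-cell with a
section is a Kleisli construction for this monad exactly when it has a right
adjoint.

The bidual behaves differently. It cannot simply be deleted from the theorem
of \cite{LF}, even in a closed monoidal bicategory. If Hopf modules are
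allowed to take values in $A\otimes A$, however, and $j^*$ exists, then the
theorem of Hopf modules constructs the bidual as the splitting of an
idempotent comonad on $A$. It was known that the corresponding two-sided
condition makes $A$ self-dual \cite[Section 8]{LF}, \cite{Neu}; here only one
side is assumed.

The paper is arranged as follows.

Section \ref{s:prelim} recalls modules, biduals and dualizations.

Section \ref{s:split} contains the result on 1-cells with a section. It takes
place in an arbitrary 2-category.

In Section \ref{s:hopf} we define Hopf modules for a pseudomonoid and
determine when the theorem of Hopf modules holds with coefficients. No
biduals are involved.

Section \ref{s:main} proves the main result and its version for presheaves,
and Section \ref{s:biduals} deals with the existence of biduals.

In Section \ref{s:appl} we specialise to $\V$-modules and to comodules, where
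a single category of Hopf modules suffices. Section \ref{s:counter} gives the
examples that mark the limits of the results.

\section{Preliminaries on modules and dualizations}\label{s:prelim}

By the coherence theorem of \cite{GPS} we may work in a Gray monoid $\M$
\cite{DS}. Thus $X\otimes-$ and $-\otimes X$ are 2-functors, and the
interchange law holds up to coherent isomorphisms. Juxtaposition denotes
composition of 1-cells and whiskering, and a dot denotes vertical composition.
A \emph{map} is a 1-cell $f$ with a right adjoint $f^*$. We fix a
pseudomonoid $(A,j,p)$ and write $A^2=A\otimes A$. Unnamed isomorphisms are
those given by the structural constraints; see \cite{Lack} for their
coherence.

A \emph{module} $(N,a\colon A\otimes N\to N)$ is a pseudoalgebra for the
pseudomonad $A\otimes-$. Modules, pseudomorphisms and their 2-cells form a
2-category $\AM$, in which a 2-cell is invertible if and only if it is
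invertible in $\M$. We use the following standard facts \cite{Lack,Mar}.

\begin{enumerate}
\item[(M1)] The module $(A\otimes X,p\otimes X)$ is free. That is,
\emph{restriction}
\[
\AM(A\otimes X,N)\longrightarrow\M(X,N),\qquad k\longmapsto k(j\otimes X),
\]
is an equivalence, with pseudoinverse $f\mapsto\bar f=a(A\otimes f)$.
\item[(M2)] Each $-\otimes X$ lifts to a 2-functor on $\AM$. For
$g\colon X\to Y$, the interchange isomorphisms make $N\otimes g$ a module
morphism, pseudonaturally in $N$.
\item[(M3)] The 1-cells $p\colon A^2\to A$ and
$s=A\otimes j\colon A\to A^2$ are module morphisms, and the unit constraint
$\zeta\colon ps\Rightarrow 1_A$ is an invertible 2-cell of $\AM$.
\end{enumerate}

\begin{defn}
The pseudomonoid $A$ is \emph{left rigid} if $p$ is a map in $\AM$.
\end{defn}

This is the one-sided form of the property called rigid in \cite{Dec} and
almost rigid in \cite{Ste}.

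A \emph{right bidual} of $A$ is an object $\Ac$ with 1-cells
$\e\colon A\otimes\Ac\to I$ and $\n\colon I\to\Ac\otimes A$ and isomorphisms
\begin{equation}\label{e:zigzag}
(\e\otimes A)(A\otimes\n)\cong 1_A,\qquad
(\Ac\otimes\e)(\n\otimes\Ac)\cong 1_{\Ac}
\end{equation}
satisfying the two axioms of a pseudoadjunction. Given any isomorphisms
\eqref{e:zigzag}, one of them can be modified so that the axioms hold
\cite{Pst}. A right bidual gives pseudonatural equivalences
$\M(A\otimes X,Y)\simeq\M(X,\Ac\otimes Y)$ and
\begin{equation}\label{e:flat}
\M(X,Y\otimes A)\longrightarrow\M(X\otimes\Ac,Y),\qquad
k\longmapsto k^\flat=(Y\otimes\e)(k\otimes\Ac).
\end{equation}

A \emph{left dualization} \cite{DMS} consists of a 1-cell $d\colon\Ac\to A$
and 2-cells $\alpha\colon p(d\otimes A)\n\Rightarrow j$ and
$\beta\colon j\e\Rightarrow p(A\otimes d)$, subject to two axioms which we
state in transposed form. Put $c=(d\otimes A)\n$ and
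$q=\bar c=(p\otimes A)(A\otimes c)$. Then $c^\flat\cong d$,
$q^\flat\cong p(A\otimes d)$ and $(j\otimes A)^\flat\cong j\e$, so $\beta$
corresponds under \eqref{e:flat} to a 2-cell
$\beta'\colon j\otimes A\Rightarrow q$. The axioms ask that the following
composites be identities:
\begin{gather}
1_A\cong p(j\otimes A)\xRightarrow{p\beta'}pq\cong p(A\otimes pc)
\xRightarrow{p(A\otimes\alpha)}p(A\otimes j)\cong 1_A,\label{e:D1}\\
c\cong(p\otimes A)(A\otimes j\otimes A)c
\xRightarrow{(p\otimes A)(A\otimes\beta')c}(p\otimes A)(A\otimes q)c
\cong qpc\xRightarrow{q\alpha}qj\cong c.\label{e:D2}
\end{gather}
The pseudomonoid is \emph{left autonomous} if it has a right bidual and a left
dualization. The description of dualizations by adjunctions goes back to
\cite{DMS}; see also \cite{LSW}. We need it in the following form.

\begin{lem}\label{l:rigid}
A pseudomonoid with a right bidual is left autonomous if and only if it is
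left rigid. In that case $d\cong(p^*j)^\flat$.
\end{lem}
\begin{proof}
By (M1) and \eqref{e:flat}, each module morphism $A\to A^2$ is isomorphic to
one of the form $q=\bar c$ with $c=(d\otimes A)\n$, and then
$d\cong(qj)^\flat$. Restriction gives a bijection between 2-cells
$\xi\colon pq\Rightarrow1_A$ in $\AM$ and 2-cells
$\alpha\colon pc\Rightarrow j$ in $\M$. It also gives a bijection between
2-cells $\iota\colon1_{A^2}\Rightarrow qp$ in $\AM$ and 2-cells
$\beta'\colon j\otimes A\Rightarrow q$ in $\M$. Up to constraints, the inverse
bijections are $\xi=p(A\otimes\alpha)$ and
$\iota=(p\otimes A)(A\otimes\beta')$. Hence $\xi p\cdot p\iota$ restricts to
\eqref{e:D1}, and $q\xi\cdot\iota q$ restricts to \eqref{e:D2}. As restriction
is faithful, the triangle identities are equivalent to the two axioms.
\end{proof}

It matters that the adjunction lies in $\AM$. Compare \cite{HZ}, which gives
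a non-rigid monoidal category whose internal homs are computed by tensoring.

\section{Right liftings and 1-cells with a section}\label{s:split}

In this section $\K$ is any 2-category. A 2-cell $\pi\colon fr\Rightarrow g$
exhibits $r$ as a \emph{right lifting} of $g$ through $f$ if, for each $k$,
the assignment $\tau\mapsto\pi\cdot f\tau$ is a bijection from 2-cells
$k\Rightarrow r$ to 2-cells $fk\Rightarrow g$. If $f$ is a map, the counit
exhibits $f^*g$ as such a lifting.

Fix 1-cells $p\colon B\to C$ and $s\colon C\to B$, an invertible 2-cell
$\zeta\colon ps\Rightarrow1_C$, and a right lifting
$\pi\colon pG\Rightarrow p$ of $p$ through itself. Define
$\eta\colon1_B\Rightarrow G$, $\mu\colon GG\Rightarrow G$ and
$\sigma\colon sp\Rightarrow G$ by
\begin{equation}\label{e:defs}
\pi\cdot p\eta=1_p,\qquad \pi\cdot p\mu=\pi\cdot\pi G,\qquad
\pi\cdot p\sigma=\zeta p.
\end{equation}
Then $(G,\eta,\mu)$ is a monad, namely the codensity monad of $p$ in
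$\K^{\op}$. Moreover
\begin{equation}\label{e:sigma}
\mu\cdot\sigma G=\sigma\cdot s\pi,
\end{equation}
because $\tau\mapsto\pi\cdot p\tau$ sends the two sides to
$\pi\cdot\zeta pG$ and $\zeta p\cdot ps\pi$, which are equal. Put
\[
\omega=\mu\cdot G\sigma\colon Gsp\Rightarrow G,\qquad
\xi=\zeta\cdot\pi s\colon pGs\Rightarrow1_C.
\]
From \eqref{e:defs} we obtain
\begin{equation}\label{e:omega}
\pi\cdot p\omega=\pi\cdot\pi G\cdot pG\sigma=\pi\cdot p\sigma\cdot\pi sp
=\xi p.
\end{equation}

Let $F\colon\K\to\LL$ be a 2-functor and $N$ an object of $\LL$.
Precomposition with $FG$ is a monad on $\LL(FB,N)$, and there is a comparison
functor
\[
\Lambda_{F,N}\colon\LL(FC,N)\longrightarrow\LL(FB,N)^{\LL(FG,N)},\qquad
g\longmapsto(g\,Fp,\;g\,F\pi).
\]
For $F=1$ this is dual to the semantic comparison studied in \cite{Str,LN}.
The next lemma is a relative of the fact that split epimorphisms are of
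effective descent \cite{JT}. Its last step, the reduction to free algebras,
follows \cite[Observation 3.3]{LF}.

\begin{lem}\label{l:comparison}
\begin{enumerate}
\item The functor $\Lambda_{F,N}$ is fully faithful.
\item The free algebra on $h\colon FB\to N$ is in its essential image if and
only if $h\,F\omega$ is invertible.
\item If $\omega$ is invertible, then $\Lambda_{F,N}$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
We use only the monad axioms, \eqref{e:defs} and \eqref{e:sigma}. These are
preserved by $F$, so we omit $F$ from the notation. For an algebra
$(f,\nu\colon fG\Rightarrow f)$ put
\[
\kappa_f=\nu\cdot f\sigma\colon fsp\Rightarrow f.
\]
This is natural in $(f,\nu)$. It is a morphism of algebras
$\Lambda(fs)\to(f,\nu)$, since
\[
\nu\cdot\kappa_fG=\nu\cdot f\mu\cdot f\sigma G
=\nu\cdot f\sigma\cdot fs\pi=\kappa_f\cdot fs\pi.
\]
At $\Lambda(g)$ and at the free algebra $(hG,h\mu)$ its components are
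\begin{equation}\label{e:kappa}
\kappa_{gp}=g\zeta p,\qquad\kappa_{hG}=h\omega.
\end{equation}
The first of these is invertible. Therefore $(f,\nu)$ is in the essential
image of $\Lambda$ if and only if $\kappa_f$ is invertible, which proves (2).

The functor $\Lambda$ is faithful because $ps\cong1$. If
$\tau\colon\Lambda(g)\to\Lambda(g')$ is a morphism of algebras, naturality of
$\kappa$ gives $\tau\cdot g\zeta p=g'\zeta p\cdot\tau sp$. Hence
$\tau=\Lambda(g'\zeta\cdot\tau s\cdot g\zeta^{-1})$, which proves (1).

Finally, for any algebra $(f,\nu)$, the canonical diagram of algebras
$fGG\rightrightarrows fG\to f$ is a split coequalizer in $\LL(B,N)$. It
therefore remains a coequalizer after precomposition with $sp$, and $\kappa$
is a morphism between these two coequalizer diagrams. If $\omega$ is
invertible, then so are $\kappa_{fGG}$ and $\kappa_{fG}$ by \eqref{e:kappa},
and hence so is $\kappa_f$.
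\end{proof}

\begin{prop}\label{p:split}
The following are equivalent.
\begin{enumerate}
\item The 1-cell $p$ is a map.
\item The 2-cell $\omega$ is invertible.
\item There is a 2-cell $\iota\colon1_B\Rightarrow Gsp$ with
$\omega\cdot\iota=\eta$.
\item The functor $\Lambda_{F,N}$ is an equivalence for all $F$ and $N$.
\item The functor $\Lambda_{1,B}$ is an equivalence.
\end{enumerate}
When they hold, $p\dashv Gs$ with unit $\iota$ and counit $\xi$.
\end{prop}
\begin{proof}
Lemma \ref{l:comparison} shows that (2) implies (4) and, taking $h=1_B$, that
(5) implies (2). Clearly (4) implies (5), and (2) implies (3).

Assume (1). We may take $G=p^*p$, with $\pi$ given by the counit. Then
$\mu=p^*\pi$, so $\omega=p^*(\pi\cdot p\sigma)=p^*\zeta p$ is invertible. This
is (2).

It remains to deduce (1) from (3). Put $q=Gs$. By \eqref{e:omega},
\[
\xi p\cdot p\iota=\pi\cdot p\omega\cdot p\iota=\pi\cdot p\eta=1_p,
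\]
which is one triangle identity. We must show that $t=q\xi\cdot\iota q$ is the
identity.

The 2-cell $\omega=\kappa_G$ is a morphism of algebras
$\Lambda(q)\to(G,\mu)$. Therefore $\psi=q\pi\cdot\iota G$ satisfies
\[
\omega\cdot\psi=\mu\cdot\omega G\cdot\iota G=\mu\cdot\eta G=1_G.
\]
Put $w=\omega s\cdot q\zeta^{-1}\colon q\Rightarrow q$. Since
$t=q\zeta\cdot\psi s$, we get $w\cdot t=1_q$. Next, naturality of $\kappa$ at
the morphism $\omega$ reads $\omega\cdot q\zeta p=\omega\cdot\omega sp$, that
is, $\omega=\omega\cdot wp$. Consequently
\[
w=\omega s\cdot wps\cdot q\zeta^{-1}=\omega s\cdot q\zeta^{-1}\cdot w
=w\cdot w.
\]
Thus $w=w\cdot w\cdot t=w\cdot t=1_q$, and so $t=1_q$.
\end{proof}

By the coherence theorem for bicategories and pseudofunctors, both results
also hold when $\K$ and $\LL$ are bicategories and $F$ is a pseudofunctor.

\section{The theorem of Hopf modules without adjoints}\label{s:hopf}

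We return to the pseudomonoid $A$. In this section we suppose that $1_A$ has
a right lifting through $p$ in $\M$, and we denote it by
\[
\ps\colon A\to A^2,\qquad\varepsilon\colon p\ps\Rightarrow1_A.
\]
If $p$ is a map we may take $\ps=p^*$, so every left autonomous pseudomonoid
has such a lifting. Consider the module morphism
$G=(p\otimes A)(A\otimes\ps)\colon A^2\to A^2$ and the 2-cell of $\AM$
\[
\pi\colon pG\cong p(A\otimes p\ps)\xRightarrow{p(A\otimes\varepsilon)}p.
\]

\begin{lem}\label{l:lifting}
The 2-cell $\pi$ exhibits $G$ as a right lifting of $p$ through $p$ in $\AM$.
\end{lem}
\begin{proof}
The restriction equivalences $\AM(A^2,A^2)\simeq\M(A,A^2)$ and
$\AM(A^2,A)\simeq\M(A,A)$ commute with postcomposition by $p$. Up to
constraints, they send $p$, $G$ and $\pi$ to $1_A$, $\ps$ and $\varepsilon$.
So they carry one universal property to the other.
\end{proof}

By (M3) and Lemma \ref{l:lifting}, Section \ref{s:split} applies to $\K=\AM$,
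with $B=A^2$ and $C=A$. In particular $G$ is a monad. By (M2) we may take
$F=-\otimes X$.

\begin{defn}\label{d:hopf}
Let $X$ be an object of $\M$ and $(N,a)$ a module. Denote by $\theta_{X,N}$
the monad on $\M(A\otimes X,N)$ that corresponds under (M1) to the monad
$\AM(G\otimes X,N)$. Its algebras are called \emph{Hopf modules}. Denote by
\[
\lambda_{X,N}\colon\M(X,N)\longrightarrow\M(A\otimes X,N)^{\theta_{X,N}}
\]
the functor corresponding to $\Lambda_{-\otimes X,N}$. When $N=A$ we write
$\theta_X$ and $\lambda_X$.

We say that \emph{the theorem of Hopf modules holds} if each $\lambda_X$ is an
equivalence. It holds \emph{with coefficients} if each $\lambda_{X,N}$ is an
equivalence.
\end{defn}

Explicitly,
\[
\theta_{X,N}(f)=a(A\otimes f)(\ps\otimes X).
\]
The unit and multiplication are induced by the restrictions of $\eta$ and
$\mu$,
\[
\eta_0\colon j\otimes A\Rightarrow\ps,\qquad
\mu_0\colon(p\otimes A)(A\otimes\ps)\ps\Rightarrow\ps.
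\]
These are determined by their pastings with $\varepsilon$, which are the
constraint $p(j\otimes A)\cong1_A$ and $\varepsilon\cdot\pi\ps$ respectively.
The functor $\lambda_{X,N}$ sends $g$ to $\bar g=a(A\otimes g)$, with the
action $\theta_{X,N}(\bar g)\cong\bar g(p\ps\otimes X)\Rightarrow\bar g$
induced by $\varepsilon$.

The restriction of $\omega$ is a 2-cell
\begin{equation}\label{e:omega0}
\omega_0\colon(p\otimes A)(A\otimes\ps j)\Rightarrow\ps.
\end{equation}
By \eqref{e:omega}, it is determined by
$\varepsilon\cdot p\omega_0=\zeta\cdot\pi s$. If $p$ is a map in $\M$, then
$\pi$ corresponds under $p\dashv p^*$ to a 2-cell
\begin{equation}\label{e:gamma}
\gamma\colon(p\otimes A)(A\otimes p^*)\Rightarrow p^*p,
\end{equation}
and $\omega_0=p^*\zeta\cdot\gamma s$. In this case $\gamma$ and $\omega_0$ are
the 2-cells called $\gamma$ and $\omega$ in \cite[Section 7]{LF}.

\begin{prop}\label{p:agree}
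If $p$ and $j$ are maps, then $\theta_X$ and $\lambda_X$ agree, up to
isomorphism, with those of \cite[Definitions 3.1 and 3.2]{LF}.
\end{prop}
\begin{proof}
With $\ps=p^*$, the two endofunctors coincide. In \cite{LF} the unit and
multiplication are induced by
\[
j\otimes A\cong(jj^*\otimes A)p^*\Rightarrow p^*,\qquad
(p\otimes A)(A\otimes p^*)p^*\cong(pp^*\otimes A)p^*\Rightarrow p^*,
\]
where the arrows are counits and the isomorphisms come from the mates of the
unit and associativity constraints. By the definition of mates, pasting these
with $\varepsilon$ gives the constraint $p(j\otimes A)\cong1_A$ and
$\varepsilon\cdot\pi p^*$. So they are $\eta_0$ and $\mu_0$.

The comparison functor of \cite{LF} sends $g\colon X\to A$ to the free algebra
on $g(j^*\otimes X)$. The 2-cell
$g(j^*\otimes X)\cong\bar g(jj^*\otimes X)\Rightarrow\bar g$ induces a
morphism from this free algebra to $\lambda_X(g)$, naturally in $g$. Up to
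constraints this morphism is $\bar g(\chi\otimes X)$, where $\chi$ is the
counit of $p(A\otimes j)\dashv(A\otimes j^*)p^*$. Since $p(A\otimes j)$ is an
equivalence, $\chi$ is invertible.
\end{proof}

\begin{thm}\label{t:rigid}
Let $A$ be a pseudomonoid for which $\ps$ exists. The following are
equivalent.
\begin{enumerate}
\item $A$ is left rigid.
\item $p$ is a map in $\M$ and $\gamma$ is invertible.
\item $\omega_0$ is invertible.
\item $\eta_0$ factors through $\omega_0$.
\item The theorem of Hopf modules holds with coefficients.
\item $\lambda_{I,A^2}$ is an equivalence.
\end{enumerate}
In that case $p^*\cong(p\otimes A)(A\otimes\ps j)$.
\end{thm}
\begin{proof}
By (M1), conditions (1), (3), (4) and (6) are conditions (1), (2), (3) and (5)
of Proposition \ref{p:split} for $\K=\AM$. They are therefore equivalent, and
that proposition also gives the formula for $p^*$. They imply (5) by
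Proposition \ref{p:split}(4), and (5) implies (6).

Condition (2) implies (3) because $\omega_0=p^*\zeta\cdot\gamma s$. Finally,
an adjunction $p\dashv p^*$ in $\AM$ is also one in $\M$. For this adjunction,
$\gamma$ is the comparison between two right liftings of $p$ through $p$ in
$\AM$, so it is invertible. Thus (1) implies (2).
\end{proof}

\section{Left autonomous pseudomonoids}\label{s:main}

We now show that a bidual makes the coefficients unnecessary. Call a family of
1-cells $x_i\colon X_i\to Z$ \emph{conservative} if a 2-cell $\tau$ between
1-cells with domain $Z$ is invertible whenever all the $\tau x_i$ are. The
single 1-cell $1_Z$ is such a family. The following is our main result.

\begin{thm}\label{t:main}
Let $(A,j,p)$ be a pseudomonoid in a Gray monoid. Suppose that $A$ has a right
bidual and that $1_A$ has a right lifting through $p$. Let
$x_i\colon X_i\to\Ac$ be a conservative family. The following are equivalent.
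\begin{enumerate}
\item $A$ is left autonomous.
\item $p$ is a map and the 2-cell $\gamma$ of \eqref{e:gamma} is invertible.
\item The 2-cell $\omega_0$ of \eqref{e:omega0} is invertible.
\item $\eta_0$ factors through $\omega_0$.
\item The theorem of Hopf modules holds for $A$.
\item $\lambda_{\Ac}$ is an equivalence.
\item $\lambda_{X_i}$ is an equivalence for each $i$.
\end{enumerate}
In that case the left dualization is $(A\otimes\e)(\ps j\otimes\Ac)$.
\end{thm}
\begin{proof}
By Lemma \ref{l:rigid} and Theorem \ref{t:rigid}, conditions (1)--(4) are
equivalent, and they imply (5) and the formula for the dualization. Clearly
(5) implies (6) and (7). As (6) is condition (7) for the family $1_{\Ac}$, it
is enough to deduce (3) from (7).

By (M2), $h_i=(A\otimes\e)(A^2\otimes x_i)\colon A^2\otimes X_i\to A$ is a
module morphism. Since $\lambda_{X_i}$ is an equivalence, Lemma
\ref{l:comparison}(2) shows that $h_i(\omega\otimes X_i)$ is invertible. Up to
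interchange isomorphisms, this 2-cell is
\[
(A\otimes\e)(\omega\otimes\Ac)(A^2\otimes x_i)=\omega^\flat(A^2\otimes x_i).
\]
The bidual gives equivalences
$\M(A^2\otimes Z,A)\simeq\M(Z,\Ac\otimes\Ac\otimes A)$, pseudonatural in $Z$.
Let $\omega'$ be the image of $\omega^\flat$ for $Z=\Ac$. Then each
$\omega'x_i$ is invertible, so $\omega'$ is invertible, and hence so is
$\omega^\flat$. As \eqref{e:flat} is an equivalence, $\omega$ is invertible,
and so is its restriction $\omega_0$.
\end{proof}

By Proposition \ref{p:agree}, the theorem contains \cite[Theorem 7.2]{LF}. For
the family $1_{\Ac}$, the Hopf module tested in the proof is
$(A\otimes\e)(\ps\otimes\Ac)$, the analogue of the one used there.

\begin{obs}
By (M2), $\theta_X$ and $\lambda_X$ are pseudonatural in $X$. So $\theta$ is
represented by a monad on $\Ac\otimes A$, and $\lambda$ by an algebra
structure on $(\Ac\otimes p)(\n\otimes A)\colon A\to\Ac\otimes A$. Condition
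(5) says that this algebra is an Eilenberg--Moore construction. Thus the
characterisation of left autonomy by the Hopf module construction,
\cite[Theorem 7.3]{LF}, also extends to the present setting.
\end{obs}

We next remove the assumption that $\ps$ exists. Enlarging the universe if
necessary, suppose that the hom-categories of $\M$ are small. Let
$\widehat{\K}$ be the local cocompletion of $\K=\AM$ \cite{Day,Day2}. It has
the same objects as $\K$, its hom-categories are the categories of presheaves
on those of $\K$, and its composition extends that of $\K$ cocontinuously in
each variable. This bicategory has all right liftings, the Yoneda embeddings
form a locally fully faithful pseudofunctor $\K\to\widehat{\K}$, and
$-\otimes X$ extends to a locally cocontinuous pseudofunctor on
$\widehat{\K}$.

Apply Section \ref{s:split} to $p$, $s$ and $\zeta$ in $\widehat{\K}$. As in
Definition \ref{d:hopf}, we obtain a monad $\hat\theta_{X,N}$ on the category
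of presheaves on $\M(A\otimes X,N)$, and a comparison functor
$\hat\lambda_{X,N}$ from presheaves on $\M(X,N)$ to its algebras. The monad is
cocontinuous. On representables it is given by
\[
\hat\theta_{X,N}(f)=\operatorname*{colim}_{pr\Rightarrow1_A}
a(A\otimes f)(r\otimes X),
\]
the colimit being taken over the 1-cells $r\colon A\to A^2$ equipped with a
2-cell $pr\Rightarrow1_A$.

\begin{thm}\label{t:presheaf}
Let $A$ be any pseudomonoid in a Gray monoid $\M$, and suppose that
idempotents split in $\M(I,A^2)$.
\begin{enumerate}
\item $A$ is left rigid if and only if every $\hat\lambda_{X,N}$ is an
equivalence, if and only if $\hat\lambda_{I,A^2}$ is an equivalence.
\item Suppose that $A$ has a right bidual. Then $A$ is left autonomous if and
only if every $\hat\lambda_{X,A}$ is an equivalence, if and only if
$\hat\lambda_{\Ac,A}$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
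(1) By Proposition \ref{p:split}, each of the last two conditions says that
$p$ is a map in $\widehat{\K}$. This holds if $A$ is left rigid. Conversely,
let $p\dashv q$ in $\widehat{\K}$. For $z\in\widehat{\K}(A,A^2)$, morphisms
$q\to z$ correspond naturally to morphisms $1_{A^2}\to zp$. Since $1_{A^2}$ is
representable and composition is cocontinuous, the functor
$\mathrm{Hom}(q,-)$ preserves colimits. So $q$ is a retract of a representable
presheaf. Idempotents split in $\K(A,A^2)\simeq\M(I,A^2)$, so $q$ is
representable and the adjunction lies in $\K$.

(2) By (1) and Lemma \ref{l:rigid}, we need only show that $p$ is a map in
$\widehat{\K}$ when $\hat\lambda_{\Ac,A}$ is an equivalence. Under (M1), the
functor
\[
\K(A^2,A^2)\longrightarrow\K(A^2\otimes\Ac,A),\qquad
k\longmapsto(A\otimes\e)(k\otimes\Ac)
\]
corresponds to \eqref{e:flat}, so it is an equivalence. Its cocontinuous
extension to presheaves is then an equivalence, given by the same formula in
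$\widehat{\K}$. By Lemma \ref{l:comparison}(2), this extension sends the
2-cell $\omega$ of $\widehat{\K}$ to an isomorphism. Hence $\omega$ is
invertible, and Proposition \ref{p:split} applies.
\end{proof}

The splitting of idempotents was used only to represent $q$. Without it, the
conditions on $\hat\lambda$ say exactly that $p$ becomes a map in $\AM$ once
idempotent 2-cells are split.

\section{On the existence of biduals}\label{s:biduals}

In this section we show that the bidual of a left rigid pseudomonoid can be
constructed when the unit is a map.

\begin{thm}\label{t:bidual}
Let $A$ be a left rigid pseudomonoid whose unit is a map. Then
\[
u=(A\otimes j^*p)(p^*j\otimes A)\colon A\to A
\]
carries the structure of an idempotent comonad, and the following are
equivalent.
\begin{enumerate}
\item $A$ has a right bidual, and hence is left autonomous.
\item The pseudofunctor $\M(A\otimes-,I)$ is birepresentable.
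\item The comonad $u$ has an Eilenberg--Moore construction.
\end{enumerate}
In that case the Eilenberg--Moore construction is the left dualization
$d\colon\Ac\to A$.
\end{thm}
\begin{proof}
Choose an adjunction $p\dashv p^*$ in $\AM$, and put $b=j^*p$ and $c=p^*j$. By
(M1), $p^*\cong(p\otimes A)(A\otimes c)$. The 1-cell $(j^*\otimes A)p^*$ is
right adjoint to $p(j\otimes A)\cong1_A$, so
\begin{equation}\label{e:onezigzag}
(b\otimes A)(A\otimes c)\cong(j^*\otimes A)p^*\cong1_A.
\end{equation}

Let $\Phi_X$ be the composite
\begin{multline*}
\M(X,A)\simeq\AM(A\otimes X,A)\xrightarrow{\AM(p\otimes X,A)}
\AM(A^2\otimes X,A)\\
\simeq\M(A\otimes X,A)\xrightarrow{\M(A\otimes X,j^*)}\M(A\otimes X,I).
\end{multline*}
The two labelled arrows have left adjoints $\AM(p^*\otimes X,A)$ and
$\M(A\otimes X,j)$. These adjunctions are induced by $p\dashv p^*$ and
$j\dashv j^*$, so they are pseudonatural in $X$. Hence $\Phi$ has a left
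adjoint $\Psi$ in $\mathbf{Hom}(\M^{\op},\mathbf{Cat})$. Evaluating the two
composites, and using $\overline{jg}\cong A\otimes g$, we find
\[
\Phi_X(f)\cong b(A\otimes f),\qquad\Psi_X(g)\cong(A\otimes g)(c\otimes X).
\]
Interchange and \eqref{e:onezigzag} now give isomorphisms, natural in $f$ and
$g$ and pseudonatural in $X$,
\[
\Psi_X\Phi_X(f)\cong uf,\qquad
\Phi_X\Psi_X(g)\cong g\big((b\otimes A)(A\otimes c)\otimes X\big)\cong g.
\]
If the monad of an adjunction is isomorphic to the identity as a functor, then
its unit is invertible \cite[Lemma A1.1.1]{Joh}. So each $\Psi_X$ is fully
faithful. It follows that the comonad $\Psi\Phi$ is idempotent and that $\Psi$
identifies $\M(A\otimes-,I)$ with its coalgebras. By the Yoneda lemma, this
comonad is represented by an idempotent comonad structure on $u$. This proves
the first assertion and the equivalence of (2) and (3).

Clearly (1) implies (2). The converse is a standard consequence of
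\eqref{e:onezigzag}. Let $\e\colon A\otimes\Ac\to I$ be a birepresentation.
Choose $r\colon A\to\Ac$ with $\e(A\otimes r)\cong b$, and put
$\n=(r\otimes A)c$. Then $(\e\otimes A)(A\otimes\n)\cong1_A$ by
\eqref{e:onezigzag}. The 1-cell $v=(\Ac\otimes\e)(\n\otimes\Ac)$ satisfies
\[
\e(A\otimes v)\cong\e\big((\e\otimes A)(A\otimes\n)\otimes\Ac\big)\cong\e,
\]
so $v\cong1_{\Ac}$ by the universal property of $\e$. We have obtained both
isomorphisms \eqref{e:zigzag}, so $\Ac$ is a right bidual.

Finally, the universal coalgebra is $\Psi_{\Ac}(\e)\cong c^\flat$, which is
$d$ by Lemma \ref{l:rigid}.
\end{proof}

By \cite[Corollary 6.5]{LF}, the completion $\mathsf{EM}(\M)$ of a Gray monoid
under Eilenberg--Moore objects for monads is a Gray monoid, and the embedding
of $\M$ in it is fully faithful and strict monoidal. Reversing the 2-cells
gives the completion $\mathsf{EM}(\M^{\mathrm{co}})^{\mathrm{co}}$ for
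comonads.

\begin{cor}\label{c:bidual}
Let $A$ be a pseudomonoid in $\M$ whose unit is a map and for which $\ps$
exists.
\begin{enumerate}
\item Suppose that $A\otimes-$ has a right biadjoint, or that idempotent
comonads in $\M$ have Eilenberg--Moore constructions. Then $A$ is left
autonomous if and only if $\lambda_{I,A^2}$ is an equivalence.
\item In general, $\lambda_{I,A^2}$ is an equivalence if and only if $A$ is
left autonomous in $\mathsf{EM}(\M^{\mathrm{co}})^{\mathrm{co}}$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{t:rigid}, the condition on $\lambda_{I,A^2}$ means that $A$ is
left rigid. Part (1) then follows from Theorem \ref{t:bidual} and Lemma
\ref{l:rigid}. Left rigidity involves only cells between tensor powers of $A$,
so a fully faithful strict monoidal 2-functor preserves and reflects it. Hence
(2) follows from the same two results, applied in the completion.
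\end{proof}

\section{$\V$-modules and comodules}\label{s:appl}

Let $\V$ be a complete and cocomplete closed symmetric monoidal category. The
monoidal bicategory $\V\text{-}\mathbf{Mod}$ has biduals and right liftings,
and its pseudomonoids are the small promonoidal $\V$-categories $(\C,J,P)$;
see \cite[Section 10]{LF}, whose conventions we follow. Here
\[
P^\sharp(c;a,b)=\int_z\,[P(a,b;z),\C(c,z)].
\]
An approximation of this kind, of a hom functor by a cocontinuous functor, is
used in \cite{Ram} to define atomic morphisms. The monad $\theta_I$ acts on
$\V$-modules $M\colon\C\to\C$ by
\[
\theta_I(M)(c,z)=\int^{a,b,b'}P(a,b';z)\otimes M(b,b')\otimes P^\sharp(c;a,b),
\]
and $\lambda_I$ sends $W\colon\C\to\V$ to
$(c,z)\mapsto\int^bP(c,b;z)\otimes W(b)$.

\begin{cor}\label{c:vmod}
A small promonoidal $\V$-category is left autonomous in
$\V\text{-}\mathbf{Mod}$ if and only if $\lambda_I$ is an equivalence.
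\end{cor}
\begin{proof}
A morphism of $\V$-modules is invertible if all its components are. So the
modules $I\to\C^{\op}$ given by the objects of $\C$ form a conservative
family, and Theorem \ref{t:main} applies.
\end{proof}

The corresponding statement in \cite[Section 10]{LF} requires $P$ and $J$ to
have right adjoints.

\begin{exmp}
Regard a finite-dimensional Hopf algebra $H$ as a one-object
$\mathbf{Vect}$-category, with the promonoidal structure given by the tensor
product of $H$-modules. Finitely generated projective $H$-modules have duals,
so this pseudomonoid is left rigid by
\cite[Definition-Proposition 1.3]{BJS}. It is therefore left autonomous and
satisfies the theorem of Hopf modules. Its unit is a map only when the trivial
module is projective, that is, when $H$ is semisimple.
\end{exmp}

Now let $\V$ be a braided monoidal category with equalizers of coreflexive
pairs, preserved by tensoring. The monoidal bicategory $\mathbf{Comod}(\V)$ of
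comonoids and bicomodules has biduals \cite[Section 11]{LF}.

\begin{cor}\label{c:comod}
Let $C$ be a pseudomonoid in $\mathbf{Comod}(\V)$ for which $\ps$ exists, for
instance one whose multiplication is induced by a comonoid morphism. Then $C$
is left autonomous if and only if $\lambda_I$ is an equivalence.
\end{cor}
\begin{proof}
Precomposition with the regular comodule $I\to C^\circ$ forgets the coaction
of $C^\circ$, so it reflects isomorphisms. This 1-cell is therefore a
conservative family, and Theorem \ref{t:main} applies.
\end{proof}

This was obtained in \cite[Section 11]{LF} for finite-dimensional map
pseudomonoids over a field. For coquasibialgebras over a field, the
corresponding statement in terms of duals of finite-dimensional comodules is
due to Schauenburg \cite{Sch}.

\section{Counterexamples}\label{s:counter}

The examples in this section are monoidal categories enriched in posets, which
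we identify with their strictifications. In such a category the algebras of a
monad are its fixed points.

When $p$ is a map, an action on $f\colon A\otimes X\to A$ corresponds by
adjunction to a 2-cell $p(A\otimes f)\Rightarrow f(p\otimes X)$. This suggests
defining Hopf modules in general as lax module morphisms, in the spirit of
\cite{SZ}. With that definition, Theorem \ref{t:main} would be false.

\begin{exmp}
Consider sets and relations, ordered by inclusion, with the cartesian product
as tensor. Biduals and right liftings exist, and the maps are the functions.
Let $A=\{0,1\}$, let $p$ relate $(x,x)$ to $x$ and nothing else, and let $j$
be the total relation. As $p$ is not a function, $A$ is not left autonomous.

Suppose that $f\colon A\times X\to A$ satisfies
$p(A\times f)\subseteq f(p\times X)$. Evaluating at $(x,y,t)$ with $x\neq y$
gives $x\notin f(y,t)$. So $f(y,t)\subseteq\{y\}$, and $f=p(A\times g)$ with
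$g(t)=\{y:y\in f(y,t)\}$. Thus every lax module morphism $A\times X\to A$ is
induced from a 1-cell $X\to A$. Definition \ref{d:hopf}, on the other hand,
detects the failure of autonomy: the total relation $A\to A$ is a Hopf module
outside the image of $\lambda_I$.
\end{exmp}

The next result shows that the coefficients in Corollary \ref{c:bidual} are
needed. It also shows that $\Ac$ cannot be replaced by $I$, or by the tensor
powers of $A$, in Theorem \ref{t:main}(6).

\begin{prop}\label{p:counter}
There are pseudomonoids whose multiplication and unit are maps, which are not
left rigid, and which have the following properties respectively.
\begin{enumerate}
\item The ambient Gray monoid is closed and the theorem of Hopf modules holds.
\item Every object has a bidual and $\lambda_{A^{\otimes k}}$ is an
equivalence for all $k\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\R$ be the category of finite sets and relations, ordered by inclusion,
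with \emph{disjoint union} as tensor. Let $A$ be a singleton, and let
$j\colon\emptyset\to A$ and $p\colon A\sqcup A\to A$ be the unique functions.
They are maps, with the converse relations as right adjoints. The relation
$p^*p$ on $A\sqcup A$ is total, whereas $(p\otimes A)(A\otimes p^*)$ does not
relate the first point to the second. So $\gamma$ is not invertible. By
Theorem \ref{t:rigid}, $A$ is not left rigid in $\R$, nor in any Gray monoid
that contains $\R$ as a full monoidal sub-2-category.

For $f\colon A\sqcup X\to A$, the relation
$\theta_X(f)=p(A\otimes f)(p^*\otimes X)$ agrees with $f$ on $X$, and it
relates the point of $A$ to itself. In other words,
\begin{equation}\label{e:counter}
\theta_X(f)=p\big(A\otimes f(j\otimes X)\big).
\end{equation}
So each Hopf module is in the image of $\lambda_X$, which is therefore an
equivalence by Lemma \ref{l:comparison}(1).

(1) Embed $\R$ in the category of poset-valued enriched presheaves on it, with
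the convolution tensor product \cite{Day}. This category is closed, and the
embedding is fully faithful and strong monoidal. For any presheaf $X$, the
morphisms $x\colon Y\to X$ with $Y$ representable are jointly epimorphic. So
are the $A\otimes x$, because $A\otimes-$ is a left adjoint. Both sides of
\eqref{e:counter} are natural in $X$, and they agree for representable $X$.
Hence they agree for all $X$, and every $\lambda_X$ is an equivalence.

(2) The symmetric monoidal category $\R$ is traced \cite{JSV}. The trace of a
relation $(r_{kl})\colon X\sqcup U\to Y\sqcup U$, written as a matrix, is
$r_{11}\cup\bigcup_{m\geq0}r_{12}r_{22}^mr_{21}$. By \cite{JSV}, $\R$ has a
fully faithful strong monoidal embedding in a compact closed category
$\mathrm{Int}\,\R$. The hom-sets of $\mathrm{Int}\,\R$ are hom-sets of $\R$,
and its composition and tensor product are built from those of $\R$ and the
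trace. All these operations are monotone. So $\mathrm{Int}\,\R$ is enriched in
posets and contains $\R$ as a full monoidal sub-2-category. Each
$A^{\otimes k}$ lies in $\R$, so $\lambda_{A^{\otimes k}}$ is unchanged by the
embedding.
\end{proof}

Lastly, the hypothesis on the unit cannot be dropped from Theorem
\ref{t:bidual} or Corollary \ref{c:bidual}.

\begin{exmp}
Regard the closed monoidal category of abelian groups as having only identity
2-cells. The multiplication of $\mathbb{Q}$ is invertible, so $\mathbb{Q}$ is
left rigid and satisfies the theorem of Hopf modules with coefficients. It is
not finitely generated, so it has no bidual.
\end{exmp}

\end{document}
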